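\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{ex}[theorem]{Example}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Perfectly Secure Message Transmission with Optimal Communication for Secrets of Every Length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the cost of sending an $\ell$-bit secret, with no error and no leakage, over $n=2t+1$ channels of which $t$ are controlled by an adversary. The best known protocols use $O(n\ell+n^2\log n)$ bits, which is optimal only for long secrets. We show that the optimal cost is $\Theta(n\ell+n\log n)$ for all $n$ and $\ell$, and we attain it with a polynomial-time protocol of five rounds. For a one-bit secret, this saves a factor of $n$. We also reduce the additive term to $n\log^2 n$ with four rounds, to $n^{3/2}\log n$ with three rounds, and to $n^2$ with two rounds. The last bound is tight among protocols that open with random Shamir sharings. Finally, we prove that every two-round protocol uses at least $2n\ell$ bits, a bound previously known under an additional assumption.
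\end{abstract}

\section{Introduction}\label{sec:intro}

{\em Perfectly secure message transmission} (PSMT) is the task of conveying a secret from a sender, Alice, to a receiver, Bob, over $n$ parallel channels, $t$ of which are read and rewritten by an adversary, Eve. Bob must always recover the secret, and Eve must learn nothing about it. The channels may stand for disjoint paths in a network, so PSMT allows cryptographic protocols designed for complete networks to run on sparse ones. Dolev, Dwork, Waarts and Yung \cite{DDWY} showed that the task is feasible with interaction exactly when $n\ge 2t+1$. We consider the extremal case $n=2t+1$.

Three channels already show where the cost comes from. Alice draws a random line and sends one of its points on each channel. If the received points are collinear, Bob has her line, and its value at zero can serve as a one-time pad. Otherwise, any of the three points may be the wrong one. Bob then reports all three points, repeating the report on every channel so that it survives Eve. Alice names the corrupted channel and sends the secret on another. For general $n$, such a report has $n$ symbols, and repeating it costs $n^2$ symbols.

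For long secrets this expense can be amortized. The protocol of Spini and Z\'emor \cite{SZ} sends $\ell$ bits at a cost of $O(n\ell+n^2\log n)$ bits, and $n\ell$ bits are necessary \cite{SNR,FFGV}. For short secrets, the upper and lower bounds have remained a factor of $n$ apart. To our knowledge, no protocol with any number of rounds was known to send one bit with $o(n^2\log n)$ bits.

In this work we close the gap. Our method resembles the approach of Pawar, El Rouayheb and Ramchandran \cite{PER} to distributed storage with malicious nodes. Since errors always originate in the same few nodes, their decoder can go beyond half the minimum distance by puncturing suspected nodes and testing what remains. A short check, protected at great expense per bit, tells it which symbols to trust, and the nodes that are exposed are removed from the system. Their check is a secret hash that fails with small probability, which PSMT does not allow. We instead choose each check after Eve has committed to her errors, so that it cannot fail. One such check either certifies a pad or exposes more than half of the corrupted channels. A second one lets this first check travel at constant rate.

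Five rounds of this kind give the optimal cost. We also improve the known cost for four, three and two rounds. We do not determine the optimal cost for each of these smaller numbers of rounds. In particular, our quadratic lower bound for two rounds covers only a class of protocols, which includes those of \cite{KS,SZ}.

Section~\ref{sec:related} reviews earlier work, Section~\ref{sec:model} gives the model, and Section~\ref{sec:results} summarizes the results. The optimal protocol is presented in Section~\ref{sec:five}. Section~\ref{sec:fewer} treats four and three rounds, and Section~\ref{sec:two} treats two rounds. Section~\ref{sec:conclusion} lists open problems. The lower bounds are proved in the Appendix.

\section{Related Work}\label{sec:related}

After \cite{DDWY}, an efficient two-round protocol was given by Sayeed and Abu-Amara \cite{SA}. Cost $O(n\ell)$ for long secrets was reached in two rounds by Agarwal, Cramer and de Haan \cite{ACH}, and in three rounds and polynomial time by Patra et al.\ \cite{PCSR}. Kurosawa and Suzuki \cite{KS} obtained it in two rounds and polynomial time for $\ell=\Omega(n^2\log n)$, and asked for shorter secrets. Spini and Z\'emor \cite{SZ} lowered the threshold to $\ell=\Omega(n\log n)$. Resch and Yuan \cite{RY} achieved cost $(2+o(1))n\ell$ in two rounds as $\ell\to\infty$, and proved a matching lower bound under an additional assumption on the protocol. If a small error probability is tolerated, near-linear cost follows from robust secret sharing \cite{BPRW}.

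We use several ideas from this literature. The one-round protocol in Lemma~\ref{lem:puncture}(ii) is that of \cite{DDWY}. Sending at a higher rate once some corrupted channels are known, and exploiting linear dependencies among syndromes, are central to \cite{KS,SZ}. Lemma~\ref{lem:inspect} is a variant of the ``special word'' of \cite{SZ}, modified so that it exposes enough channels to finish in one round.

Outside PSMT, resolving a short list by asking about a position where its members differ goes back at least to Orlitsky \cite{Orl}. Guruswami \cite{Gur} combined list decoding with short side information. The logarithmic term in our general lower bound comes from an argument of Kilian and Nisan on share sizes, presented in \cite{CCX}.

\section{Model}\label{sec:model}

\subsection{Transmission System}

Throughout, $n=2t+1$ with $t\ge1$, the channels are indexed by $[n]=\{1,\dots,n\}$, and logarithms are binary. Alice holds a secret $s\in\{0,1\}^\ell$, $\ell\ge 1$. In each \emph{round}, one party sends a string on each channel. The parties alternate, and Alice speaks last. All lengths are fixed in advance, and their sum is the \emph{cost}. When a protocol branches, we pad its messages to a common length. Each party has finitely many private coins, and they share no randomness.

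\subsection{Adversary Model}

Eve knows the protocol and has unlimited computing power. She chooses a set $T$ of $t$ channels, reads what is sent on them, and replaces it by strings of her choice. Her \emph{view} consists of her coins and everything she reads. A protocol must meet two requirements for every $T$ and every strategy of Eve.
\begin{itemize}
\item \emph{Reliability:} Bob outputs $s$, for all values of all coins.
\item \emph{Privacy:} the distribution of Eve's view does not depend on $s$.
\end{itemize}
A two-round protocol has a \emph{uniform opening} if any $t+1$ of Bob's $n$ first-round strings are independent and uniformly distributed. This is the case when he sends random Shamir sharings \cite{Sha} of degree $t$.

\subsection{Codes}

Let $q$ be the power of two with $n<q\le 2n$, and let $\alpha_1,\dots,\alpha_n$ be distinct nonzero elements of $\F=\F_q$. A \emph{symbol} is an element of $\F$. We regard $s$ as a vector of $L=\lceil \ell/\log q\rceil$ symbols, so that $O(L)$ symbols per channel amount to $O(n\ell+n\log n)$ bits in total.

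Let $\C_k$ be the Reed--Solomon code obtained by evaluating polynomials of degree less than $k$ at the points $\alpha_a$. It can be decoded in polynomial time up to half its minimum distance. Moreover, all codewords that agree with a given word in more than $\sqrt{n(k-1)}$ positions can be listed in polynomial time \cite{GS}.

Unless stated otherwise, codewords and syndromes refer to $\C=\C_{t+1}$. This code has minimum distance $t+1$ and corrects
\[
h=\lfloor t/2\rfloor
\]
errors. In particular, a set of $t$ positions supports at most one word with a given syndrome.

The \emph{key} $\sigma(x)$ of a codeword $x$ is the value of its polynomial at zero. We extend $\sigma$ linearly to $\F^n$ by interpolating the first $t+1$ coordinates. To \emph{deal} a word is to draw it uniformly from $\C$ and send its $a$-th coordinate on channel $a$. Given the coordinates on $T$, the key of a dealt word is uniform and determines the word.

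To \emph{broadcast} a message is to repeat it on every channel, and the receiver recovers it by majority. To send a \emph{$k$-coded} message of $N$ symbols, we pad it with zeros, cut it into blocks of $k$ symbols, and encode each block with $\C_k$. This takes $\lceil N/k\rceil$ symbols per channel.

\section{Results}\label{sec:results}

Table~\ref{tab:results} collects our bounds. Its last line determines the cost of PSMT up to a constant factor. It also shows that, with five rounds, cost $O(n\ell)$ is attainable exactly when $\ell=\Omega(\log n)$.

\begin{table*}[t]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
Rounds & Earlier upper bound \cite{SZ} & Upper bound in this paper & Lower bound\\
\hline
2 & $O(n\ell+n^2\log n)$ & $O(n\ell+n^2)$ & $2n\ell$; also $\Omega(n^2)$ with a uniform opening\\
3 & $O(n\ell+n^2\log n)$ & $O(n\ell+n^{3/2}\log n)$ & $\Omega(n\ell+n\log n)$\\
4 & $O(n\ell+n^2\log n)$ & $O(n\ell+n\log^2 n)$ & $\Omega(n\ell+n\log n)$\\
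5 or more & $O(n\ell+n^2\log n)$ & $O(n\ell+n\log n)$ & $\Omega(n\ell+n\log n)$\\
\hline
\end{tabular}
\caption{Cost in bits of sending an $\ell$-bit secret over $n=2t+1$ channels. Our protocols with three or more rounds run in polynomial time.}
\label{tab:results}
\end{table*}

The general lower bound holds because the traffic on the $n$ channels is itself a threshold sharing of the secret. The upper bounds all rest on a report of $2n$ symbols, which travels at constant rate if its recipient accepts a list of two candidates. With five rounds, there is time to resolve this list and the list for the reply. With four rounds, the reply must be decodable without help, which costs a logarithmic factor. With three rounds, the first list is never resolved for Alice, and she must serve both candidates. With two rounds, we broadcast only a few bits about each position of the report.

\section{Five Rounds}\label{sec:five}

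In this section we construct the optimal protocol. The first difficulty is that a word which appears to be correctable may have been decoded wrongly.

\begin{ex}\label{ex:five}
Let $n=5$, so that $t=2$ and $h=1$. Alice deals $x^0$ and $x^1$. Let $f$ be a codeword with support $\{1,2,3\}$. Eve, holding channels $1$ and $2$, adds $f_1$ and $f_2$ to $x^1$. Bob's word $y^1$ is then at distance one from $x^1+f$, so he decodes wrongly and blames channel $3$. An error on channel $3$ alone could have produced the same observation.

Suppose that Bob reports $y^0+y^1$ and Alice compares it with $x^0+x^1$. If they differ only on channel $3$, Bob's decoding was right. The key of $x^1$ is then still hidden, because $x^0$ masks it. If they differ on channels $1$ and $2$, these channels are exposed and can be avoided.
\end{ex}

\subsection{Results on Five Rounds}

\begin{theorem}[Lower bound]\label{thm:lb}
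Every protocol, with any number of rounds, has cost at least $n\max\{\ell,\log(t+2)\}$.
\end{theorem}

This combines known arguments, and we give the proof in Appendix~A. Our main result is that the bound is tight.

\begin{theorem}[Optimal cost]\label{thm:five}
There is a polynomial-time five-round protocol of cost $O(n\ell+n\log n)$. Hence the optimal cost of PSMT is $\Theta(n\ell+n\log n)$.
\end{theorem}

\subsection{Certifying a Pad or Exposing Channels}\label{sec:inspect}

One party, the \emph{dealer}, deals independent words $x^0,\dots,x^m$, where $m=L+1$. The other, the \emph{inspector}, receives $y^j=x^j+e^j$, with each $e^j$ supported on $T$.

Call a tuple of words \emph{close} if it agrees with a tuple of codewords outside one common set of at most $h$ positions. A close word $y$ has a unique \emph{apparent error} $\hat e(y)$, of weight at most $h$, such that $y-\hat e(y)\in\C$. The inspector sets $u=y^0$ and does the following for $j=1,\dots,m$.
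\begin{enumerate}
\item If the pair $(u,y^j)$ is not close, stop. The \emph{report} is $(u,y^j)$, and $j$ is the \emph{stop index}.
\item Otherwise, take the first nonzero $\lambda_j\in\F$ such that the support of $\hat e(u)+\lambda_j\hat e(y^j)$ is the union of the supports of $\hat e(u)$ and $\hat e(y^j)$. Replace $u$ by $u+\lambda_jy^j$.
\end{enumerate}
At most $h$ nonzero values of $\lambda_j$ cause a cancellation, so a choice exists. The new $u$ is close, with apparent error $\hat e(u)+\lambda_j\hat e(y^j)$. If the procedure never stops, the report is $(u,0)$.

The \emph{header} is $(\lambda_1,\dots,\lambda_m)$, with zeros from the stop index onward. From the header, the dealer forms the same two linear combinations of the words $x^j$. We call this pair the \emph{reference}. Let $W$ be the set of positions where the report and the reference differ. Let $J$ consist of the first $L$ indices in $\{1,\dots,m\}$ other than the stop index. The \emph{pad} is $K=(\sigma(x^j))_{j\in J}$.

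\begin{lemma}[Inspection]\label{lem:inspect}
The following hold.
\begin{enumerate}
\item[(i)] $W\subseteq T$.
\item[(ii)] If $|W|\le h$, the procedure did not stop, and $\hat e(y^j)=e^j$ for all $j$. In particular, the inspector can compute $K$.
\item[(iii)] Fix Eve's coins and what she read during the deal. Then the header is determined, and $K$ is uniform and independent of the reference.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
The report and the reference differ by linear combinations of the $e^j$, which gives (i).

Suppose $|W|\le h$. The reference is a pair of codewords, so the report is close and the procedure did not stop. By uniqueness, the final $\hat e(u)$ is the true error of $u$, whose support is $W$. Since no cancellation occurred, $W$ contains the support of every $\hat e(y^j)$. Thus $e^j-\hat e(y^j)$ is a codeword supported on $T$, and it must be zero. This proves (ii).

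Under the conditioning in (iii), the errors are fixed. The inspector's choices depend only on syndromes, hence only on the errors. The keys $\sigma(x^j)$ are independent and uniform. The reference is determined by $\sigma(x^0)+\sum_j\lambda_j\sigma(x^j)$ and, if there is a stop index, by the key with that index. The first quantity is masked by $\sigma(x^0)$, and the second is not part of $K$.
\end{IEEEproof}

Exposed channels are useful because they can be punctured.

\begin{lemma}[Puncturing]\label{lem:puncture}
Let $W\subseteq T$.
\begin{enumerate}
\item[(i)] A receiver who knows $W$ recovers every $k$-coded message with $k\le |W|+1$.
\item[(ii)] If both parties know $W$ and $|W|>h$, Alice can send $s$ reliably and privately in one round, using $L$ symbols per channel.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
Let $t'=t-|W|$. Outside $W$ there are at most $t'$ errors. For (i), puncturing $\C_k$ on $W$ leaves minimum distance $n-|W|-k+1\ge 2t'+1$.

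For (ii), Alice hides each symbol of $s$ as the constant term of a fresh random polynomial of degree at most $t'$. She sends its evaluations on the channels outside $W$, and zeros on $W$. Eve reads $t'$ evaluations, which are independent of the constant term. The code has minimum distance $n-|W|-t'=t+1$, which exceeds $2t'$ because $|W|>t/2$.
\end{IEEEproof}

Once both parties know $W$, Alice can therefore \emph{finish} in one round. If $|W|\le h$, she broadcasts $s+K$. Otherwise, she applies Lemma~\ref{lem:puncture}(ii).

\subsection{Sending the Report at Constant Rate}

Put $k_0=\lfloor t/3\rfloor+1$. Suppose a $k$-coded message has been sent. A \emph{candidate} is a string whose encoding agrees with everything received on at least $t+1$ channels. For a candidate $P_i$, let $D_i$ be the set of the remaining channels, on which its encoding disagrees with what was received.

\begin{lemma}[Two candidates]\label{lem:list}
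Let $k\le k_0$. There are at most two candidates, and they can be found in polynomial time. The true message is one of them, and its set $D_i$ lies in $T$. If there are two candidates, then $|D_1|,|D_2|\ge t+2-k$.
\end{lemma}

\begin{IEEEproof}
The true message agrees with what was received outside $T$. Encodings of distinct strings agree on at most $k-1$ channels. Three candidates would therefore require
\[
n\ge 3(t+1)-3(k-1)\ge 2t+3,
\]
which is false. With two candidates, $|D_1\cup D_2|\ge n-k+1$ and $|D_1|,|D_2|\le t$, which gives the last claim.

Since $n(k-1)<(t+1)^2$, each block can be list decoded by \cite{GS}. We merge these lists block by block. By the bound just proved, at most two prefixes survive each step.
\end{IEEEproof}

A \emph{separator} for the list $(P_1,P_2)$ is a position where the two strings differ, together with the symbol of $P_1$ there. If there is only one candidate, we set $P_2=P_1$ and use any position. From the separator, the original sender finds an index $i$ for which $P_i$ is the true message. For messages of $O(n)$ symbols, a separator has $O(1)$ symbols.

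\subsection{Optimal Protocol}

\subsubsection*{Construction}
\begin{enumerate}
\item Alice deals $x^0,\dots,x^m$.
\item Bob inspects the received words. He broadcasts the header and sends the report $k_0$-coded.
\item Alice finds the candidates $P_1,P_2$. Let $W_i$ be the set of positions where $P_i$, read as a report, differs from the reference. She broadcasts a separator and sends the indicator vectors of $(W_1,W_2)$, again $k_0$-coded.
\item Bob broadcasts the index $i$ of his true report. He also broadcasts a separator for his own list of candidates for $(W_1,W_2)$.
\item Alice broadcasts the index of the true entry in Bob's list, and finishes with $W=W_i$.
\end{enumerate}

\subsubsection*{Reliability Analysis}
Broadcasts are always received correctly. After round 4, Alice knows $i$ and hence $W$. The index in round 5 gives Bob the pair $(W_1,W_2)$, so he knows $W$ as well. He then recovers $s$ by Lemma~\ref{lem:inspect}(ii) or Lemma~\ref{lem:puncture}(ii).

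\subsubsection*{Privacy Analysis}
Fix Eve's coins, what she read during the deal, and the reference. Their joint distribution does not depend on $s$. They determine the errors, the header and the true report. By induction over the rounds, they determine everything sent or delivered before Alice finishes.

This includes the set $W_i$ of a false candidate. Indeed, the header was broadcast, so both candidates are compared with the same reference. By Lemma~\ref{lem:inspect}(iii), $K$ is still uniform. The finishing step is therefore either a one-time pad encryption or the private transmission of Lemma~\ref{lem:puncture}(ii).

\subsubsection*{Cost Analysis}
The deal, the header and the finishing step take $O(L)$ symbols per channel. Each of the two coded messages has $2n$ symbols and takes $\lceil 2n/k_0\rceil\le12$ symbols per channel. Separators and indices take $O(1)$. Together with Theorem~\ref{thm:lb}, this proves Theorem~\ref{thm:five}.

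\section{Four and Three Rounds}\label{sec:fewer}

We now remove rounds by dispensing with answers to separators. The following example shows why an unresolved list can be tolerated.

\begin{ex}
Let $n=7$, $t=3$ and $k=2$. Suppose that Alice sees one candidate on channels $\{1,2,3,4\}$ and another on $\{4,5,6,7\}$. She cannot tell which is true, but she knows that $T$ is $\{5,6,7\}$ or $\{1,2,3\}$. In general, Eve must spend all but at most $k-2$ of her channels to create a second candidate. Under either hypothesis, few corrupted channels remain unknown.
\end{ex}

\subsection{Results on Four and Three Rounds}

\begin{theorem}\label{thm:fewer}
There are polynomial-time protocols with four rounds and cost $O(n\ell+n\log^2n)$, and with three rounds and cost $O(n\ell+n^{3/2}\log n)$.
\end{theorem}

Both protocols use the fact that a set of corrupted channels can pay for its own transmission.

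\begin{lemma}[Ladder]\label{lem:ladder}
A set $W$ of at most $t$ channels can be sent in one round, with $\lfloor\log t\rfloor+1$ symbols per channel, so that the receiver recovers it whenever $W\subseteq T$.
\end{lemma}

\begin{IEEEproof}
List the symbols $\alpha_a$, $a\in W$, followed by zeros. For $j=0,\dots,\lfloor\log t\rfloor$, send entries $2^j$ to $2^{j+1}-1$ as a $2^j$-coded message. Suppose the receiver has the first $2^j-1$ entries. If one of them is zero, he has all of $W$. Otherwise, he knows $2^j-1$ corrupted channels, and Lemma~\ref{lem:puncture}(i) gives him the next block.
\end{IEEEproof}

\subsection{Four-Round Protocol}

\subsubsection*{Construction}
\begin{enumerate}
\item Bob deals $x^0,\dots,x^m$.
\item Alice inspects the received words. She broadcasts the header and sends the report $k_0$-coded.
\item Bob finds the candidates and their sets $W_1,W_2$, keeping only the first $t$ elements of a larger set. He broadcasts a separator and sends each set by its own ladder.
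\item Alice finds the true index $i$ and decodes ladder $i$. She broadcasts $i$ and finishes with $W=W_i$.
\end{enumerate}

\subsubsection*{Analysis}
The true set lies in $T$, so it is not truncated and its ladder is decoded correctly. Both parties then know $W$. As in Section~\ref{sec:five}, everything before the finishing step is determined by Eve's coins, what she read during the deal, and the reference. Reliability and privacy follow in the same way. The cost is $O(L+\log n)$ symbols per channel.

\subsection{Three-Round Protocol}

Let $k=\min\{k_0,\lceil\sqrt n\,\rceil\}$ and $N=2k+L$.

\subsubsection*{Construction}
In round 1, Alice deals $x^0,\dots,x^m$. In round 2, Bob inspects them, broadcasts the header, and sends the report $k$-coded. He also deals fresh words $z^1,\dots,z^N$, which Alice receives as $\tilde z^1,\dots,\tilde z^N$.

In round 3, Alice broadcasts the number of candidates. If there is one, it is the true report. She then sends $W$ by a ladder and finishes in the same round.

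Suppose there are two, and let $G_i=[n]\setminus D_i$. By Lemma~\ref{lem:list},
\[
t+1\le |G_i|\le t+k-1 .
\]
The restriction of $\C$ to $G_i$ thus has fewer than $k$ parity checks. Form a $2k\times N$ matrix $\Phi$ whose $j$-th column holds the syndromes of $\tilde z^j$ on $G_1$ and on $G_2$, padded with zeros. By a fixed rule, choose linearly independent vectors $\mu_1,\dots,\mu_L$ in the kernel of $\Phi$.

On $G_i$, the word $\sum_j\mu_{lj}\tilde z^j$ agrees with a unique codeword. Let $K^{(i)}_l$ be its key, and put $K^{(i)}=(K^{(i)}_1,\dots,K^{(i)}_L)$. Alice broadcasts a separator, both vectors $s+K^{(1)}$ and $s+K^{(2)}$, and $k-1$ elements of each $D_i$. These elements exist because $t+2-k\ge k-1$. She also sends $\Phi$ as a $k$-coded message.

\subsubsection*{Reliability Analysis}
The case of one candidate is as before. With two, the separator gives Bob the true index $i$. Since $D_i\subseteq T$, he learns $k-1$ corrupted channels and recovers $\Phi$ by Lemma~\ref{lem:puncture}(i). He then computes
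\[
K^*_l=\sigma\Big(\sum_j\mu_{lj}z^j\Big),\qquad l=1,\dots,L.
\]
The set $G_i$ contains all $t+1$ honest channels. On these, Alice's codeword agrees with $\sum_j\mu_{lj}z^j$, so the two codewords are equal. Hence $K^{(i)}=K^*$, and Bob recovers $s$.

\subsubsection*{Privacy Analysis}
Fix Eve's coins, what she read during both deals, and the reference. This determines the candidates, the sets $D_i$, and the errors $\tilde z^j-z^j$. With one candidate, the earlier argument applies, because the words $z^j$ are independent of $K$.

With two candidates, $\Phi$ and the vectors $\mu_l$ are determined. By linearity, so are the differences $K^{(1)}-K^*$ and $K^{(2)}-K^*$. The keys of the $z^j$ are still independent and uniform, and the $\mu_l$ are linearly independent, so $K^*$ is uniform. Alice's message depends on $s$ only through $s+K^*$, and therefore reveals nothing.

\subsubsection*{Cost Analysis}
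Per channel, the report takes $O(n/k)$ symbols, the words $z^j$ take $N$, and $\Phi$ takes $2N$. Everything else takes $O(L+k+\log n)$. Since $k=\Theta(\sqrt n)$, the sum is $O(L+\sqrt n)$. This completes the proof of Theorem~\ref{thm:fewer}.

\section{Two Rounds}\label{sec:two}

With two rounds, Bob deals and Alice sends a single reply. We first recall, in a simple form, how syndromes are used in \cite{KS,SZ}.

\begin{ex}
Bob deals $t+1$ words. Syndromes lie in $\F^t$, so some nonzero linear combination of the received words is a codeword. Its error is a codeword supported on $T$, and hence zero. Alice broadcasts the coefficients and uses the key of this combination as a pad. One symbol is delivered at a cost of $\Theta(n^2\log n)$ bits.

To save the logarithm, Bob must deal only $O(n/\log n)$ words, and then such a combination need not exist. We fall back on a decoder that, like that of \cite{PER}, tries every set of suspects. As there are fewer than $2^n$ such sets, $O(n/\log n)$ words suffice to tell them apart.
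\end{ex}

\subsection{Results on Two Rounds}

\begin{theorem}\label{thm:two}
There is a two-round protocol with a uniform opening and cost $O(n\ell+n^2)$.
\end{theorem}

\begin{theorem}\label{thm:twolb}
In every two-round protocol, each channel carries at least $\ell$ bits in each round, so the cost is at least $2n\ell$. If the opening is uniform, each channel also carries at least $t/4-1$ bits in the second round.
\end{theorem}

Thus the optimal cost with a uniform opening is $\Theta(n\ell+n^2)$. Combined with the protocol of \cite{RY}, Theorem~\ref{thm:twolb} also shows that the optimal two-round cost for long secrets is $(2+o(1))n\ell$, with no assumption on the protocol. Its proof is in Appendix~B. The protocol of Theorem~\ref{thm:two} takes exponential time and uses a table whose existence is proved probabilistically.

\subsection{Fingerprints of the Report}

A \emph{fingerprint} is a tuple $\phi=(\phi_1,\dots,\phi_n)$ of $\F_2$-linear maps $\phi_a:\F^2\to\F_2^{10}$. Let $g=\lceil(h+1)/2\rceil$. Given a pair of syndromes, consider the $2\times n$ matrices whose rows have these syndromes and which have more than $h$, but at most $t$, nonzero columns. Call $\phi$ \emph{good} for this pair if every such matrix has at least $g$ columns $v_a$ with $\phi_a(v_a)\ne0$.

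\begin{lemma}\label{lem:finger}
There is a table of $2t\log q+1$ fingerprints that contains a good one for every pair of syndromes.
\end{lemma}

\begin{IEEEproof}
Fix a pair of syndromes and draw $\phi$ uniformly. There are at most $\binom nt\le2^{n-1}$ matrices to consider. In one of them, fix $h+1$ nonzero columns. The probability that at least half of these are mapped to zero is at most
\[
2^{h+1}\cdot 2^{-5(h+1)}\le 2^{-n},
\]
since $4(h+1)\ge n$. So $\phi$ is good with probability at least $1/2$. Now draw the table entries independently, as in \cite{New}, and take a union bound over the $q^{2t}$ pairs.
\end{IEEEproof}

\subsection{Two-Round Protocol}

\subsubsection*{Construction}
Let $d=\lceil 2n/\log q\rceil$. Bob deals $x^0,\dots,x^m$ and $z^1,\dots,z^d$. Write these as the rows of matrices $X$ and $Z$. Alice receives $Y=X+E$ and $\tilde Z=Z+F$, and she inspects the rows $y^j$ of $Y$ as in Section~\ref{sec:inspect}.

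Call a pair $(E',F')$ \emph{admissible} if its rows have the observed syndromes and are supported on a common set of $t$ positions. There are at most $\binom nt$ admissible pairs, and $(E,F)$ is one of them. Alice takes the first matrix $R\in\F^{d\times(m+1)}$ for which the map
\begin{equation}\label{eq:inj}
(E',F')\mapsto F'+RE'
\end{equation}
is injective on admissible pairs.

Such a matrix exists. Distinct pairs with the same $E'$ never collide. Two pairs with different $E'$ collide for a uniform $R$ with probability at most $q^{-d}\le4^{-n}$, as is seen from one column in which they differ. There are fewer than $4^n$ pairs to compare.

Alice broadcasts the following:
\begin{enumerate}
\item the header;
\item the index of the first fingerprint $\phi$ that is good for the syndromes of the report, and the image under $\phi_a$ of column $a$ of the report, for every $a$;
\item the ciphertext $s+(\sigma(y^j))_{j\in J}$;
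\item the offsets $(\sigma(\hat e(y^j)))_{j\in J}$ if the inspection did not stop, and zeros otherwise.
\end{enumerate}
In addition, she sends a $g$-coded message containing the syndromes of all received words, the matrix $R$, and the matrix $\tilde Z+RY$.

\subsubsection*{Reliability Analysis}
Bob applies $\phi$ to the reference. Let $W'\subseteq W$ be the set of positions where his values differ from Alice's. Since $\sigma(y^j)=\sigma(x^j)+\sigma(e^j)$, he only needs $\sigma(e^j)$ for $j\in J$.

If $|W'|<g$, then $|W|\le h$, because $\phi$ is good. By Lemma~\ref{lem:inspect}(ii), the broadcast offsets are the required values.

If $|W'|\ge g$, he decodes the $g$-coded message by Lemma~\ref{lem:puncture}(i). Subtracting $Z+RX$ gives him $F+RE$. For each set of $t$ suspects, he computes the admissible pair supported there and tests it against this value. By the injectivity of \eqref{eq:inj}, only $(E,F)$ passes.

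\subsubsection*{Privacy Analysis}
Fix Eve's coins and what she read in round 1. This fixes the errors, and with them the header, $\phi$, $R$, the syndromes and the offsets. The rest of the reply is determined by the reference, by $Z+RX$, and by $s+K$.

The matrix $Z+RX$ is determined by the keys of its rows. These are masked by the independent uniform keys of the $z^i$, so they are independent of $X$. By Lemma~\ref{lem:inspect}(iii), $K$ is uniform given the reference and $Z+RX$. Hence the reply is independent of $s$.

\subsubsection*{Cost Analysis}
The opening is uniform and takes $O(L+d)$ symbols per channel. The broadcast has $O(L)$ symbols and $O(n)$ further bits. The coded message has $O(n(L+d))$ symbols, and $g\ge n/8$, so it takes $O(L+d)$ symbols per channel. Since $d\log q=O(n)$, each channel carries $O(\ell+n)$ bits. This proves Theorem~\ref{thm:two}.

\section{Conclusion}\label{sec:conclusion}

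We have shown that sending $\ell$ bits with perfect security over $n=2t+1$ channels costs $\Theta(n\ell+n\log n)$ bits, and that five rounds and polynomial time suffice. The protocol checks the receiver's suspicions with one short report, and punctures the corrupted channels when the check fails. The same method improves the known cost for four, three and two rounds. It remains open whether the quadratic lower bound for two rounds holds for arbitrary openings, whether cost $O(n\ell+n^2)$ is achievable in two rounds and polynomial time, and whether our bounds for three and four rounds are optimal.

\appendices

\section{Proof of Theorem~\ref{thm:lb}}

Consider executions in which Eve changes nothing. Let $V_a$ be the whole traffic on channel $a$, and let $b_a$ be its length. By privacy, any $t$ of the $V_a$ have a joint distribution that does not depend on the secret.

We claim that any $t+1$ of them determine the secret. Suppose that two executions, with secrets $s$ and $s'$, agree on $t+1$ channels. Run Alice with her secret and coins from the first execution, and Bob with his coins from the second. On the other $t$ channels, let Eve deliver to Alice the messages of the first execution, and to Bob those of the second. By induction over the rounds, each party sees its own original execution. Bob therefore outputs $s'$, and reliability gives $s=s'$.

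Now fix a channel $a$ and a possible value of the traffic on $t$ other channels. This value is possible for every secret, and different secrets must then give different values of $V_a$. Hence $b_a\ge\ell$.

Next, fix a set $S$ of $t+2$ channels and a possible value of the traffic on the other $t-1$. Conditioned on this value, draw independent executions $V$ and $V'$ with two different secrets. For $a\in S$, privacy shows that $V_a$ and $V'_a$ have the same distribution, so $\Pr[V_a=V'_a]\ge2^{-b_a}$. By the claim, no two of these events occur together. Thus
\[
\sum_{a\in S}2^{-b_a}\le1 .
\]
By convexity, the average of $b_a$ over $S$ is at least $\log(t+2)$. Averaging over $S$ completes the proof. \hfill$\Box$

\section{Proof of Theorem~\ref{thm:twolb}}

\begin{lemma}\label{lem:splice}
Let $x$ be a possible opening, and partition $[n]$ as $S\cup\{c\}\cup S'$ with $|S|=|S'|=t$. Suppose that $y$ agrees with $x$ on $S\cup\{c\}$, and that $y'$ agrees with $x$ on $S'\cup\{c\}$. If Alice can send the same string on channel $c$ on inputs $(s,y)$ and $(s',y')$, then $s=s'$.
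\end{lemma}

\begin{IEEEproof}
Let $M$ and $M'$ be the two replies, with $M_c=M'_c$, and fix coins for Bob that produce $x$. In one execution, Eve holds $S'$, turns $x$ into $y$, and replaces $M_{S'}$ by $M'_{S'}$. In another, she holds $S$, turns $x$ into $y'$, and replaces $M'_S$ by $M_S$. Bob receives $(M_S,M_c,M'_{S'})$ in both, so his output equals both $s$ and $s'$.
\end{IEEEproof}

\subsection{Arbitrary Openings}

Taking $y=y'=x$ in Lemma~\ref{lem:splice} shows that different secrets require different replies on any channel $c$. Each channel thus carries at least $\ell$ bits in round 2.

For round 1, fix a channel $a$, a set $T$ of $t$ other channels, and $c\in T$. Let Eve be passive, and fix a possible value of $(x_T,M_c)$. By privacy, every secret $s$ has an opening $x^{(s)}$ that yields this value.

Suppose $x^{(s)}_a=x^{(s')}_a$. Apply Lemma~\ref{lem:splice} with $x=y=x^{(s)}$, $y'=x^{(s')}$ and $S'=(T\cup\{a\})\setminus\{c\}$. It gives $s=s'$. Hence $x_a$ takes at least $2^\ell$ values.

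\subsection{Uniform Openings}

Fix a channel $c$, a first-round string $\xi$ for it, a reply $w$ on it, and distinct secrets $s_0,s_1$. For received words $y$ with $y_c=\xi$, define
\[
f_i(y)=\Pr[M_c=w\mid \text{Alice has } s_i \text{ and receives } y].
\]
We regard $f_i$ as a function of the other $2t$ coordinates. All norms below refer to the uniform distribution on these coordinates.

Eve can hold a set containing $c$, put $\xi$ on $c$, and put uniform strings on her other channels. Since the opening is uniform, Alice's word is then uniform subject to $y_c=\xi$. Eve reads $M_c$, so privacy gives $\E f_0=\E f_1$. Call this value $p$. As $0\le f_i\le1$, we have $\|f_i\|_2^2\le p$.

Write $f_i=\sum_U f_{i,U}$ for the orthogonal (Efron--Stein) decomposition \cite[Ch.~8]{OD}. Here $f_{i,U}$ depends only on the coordinates in $U$, $f_{i,\emptyset}=p$, and
\[
f_i^S:=\E[f_i\mid y_S]=\sum_{U\subseteq S}f_{i,U}.
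\]
Split $f_i^S=A_i^S+B_i^S$, where $A_i^S$ collects the terms with $|U|\le t/2$.

Let $S$ be a uniform $t$-subset of $[n]\setminus\{c\}$, and let $S'$ be its complement in that set. Independently, let $x$ be Bob's opening conditioned on $x_c=\xi$. Any $t$ of its other coordinates are independent and uniform. By Lemma~\ref{lem:splice}, $f_0^S(x)f_1^{S'}(x)=0$ always holds. Hence
\begin{equation}\label{eq:split}
0=\E[A_0^SA_1^{S'}]+\E[A_0^SB_1^{S'}]+\E[B_0^Sf_1^{S'}],
\end{equation}
with expectations over $S$ and $x$.

Each product in the first term involves two disjoint sets with at most $t$ coordinates in total. The term therefore equals $p^2$.

Each single factor in \eqref{eq:split} depends on at most $t$ coordinates, so its second moment may be computed under the uniform distribution. This gives $\E[(A_0^S)^2]\le p$ and $\E[(f_1^{S'})^2]\le p$. Since $\Pr[U\subseteq S]\le2^{-|U|}$, we also have
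\[
\E[(B_i^S)^2]\le\sum_{|U|>t/2}2^{-|U|}\|f_{i,U}\|_2^2\le2^{-t/2}p,
\]
and likewise for $S'$.

By the Cauchy--Schwarz inequality, \eqref{eq:split} yields $p^2\le2\cdot2^{-t/4}p$, so $p\le2^{1-t/4}$. The values $p$ sum to one over all replies $w$. There are thus at least $2^{t/4-1}$ possible replies on channel $c$. \hfill$\Box$

\begin{table}[h]
\centering
\begin{tabular}{|c|l|}
\hline
Notation & Meaning\\
\hline
$n$, $t$, $T$ & Channel count, Eve's budget, and her set\\
$\ell$, $L$ & Length of the secret in bits and in symbols\\
$\C_k$, $\C$ & Reed--Solomon codes of dimensions $k$ and $t+1$\\
$h$ & Unique decoding radius $\lfloor t/2\rfloor$ of $\C$\\
$\sigma$, $K$ & Key of a word, and the pad\\
$\hat e(y)$ & Apparent error of a close word $y$\\
$W$ & Positions where report and reference differ\\
$k_0$ & Coding dimension $\lfloor t/3\rfloor+1$\\
$D_i$ & Channels that contradict candidate $i$\\
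\hline
\end{tabular}
\caption{Main notation.}
\end{table}

\end{document}
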